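\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title{On a correspondence between skew information, secret key and distillable entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that copies of a bipartite state can be brought above the shot-noise limit for skew information, by local operations and classical communication, if and only if the state has distillable secret key. The limit can be exceeded with a local readout if and only if the state has distillable entanglement. For $N$ parties the same holds with the biseparable limit, conference key and GHZ states, and any excess can be amplified to approach the Heisenberg limit. As an application we show that every violation of the Wigner-Yanase-Dyson entanglement test yields secret key across some cut.

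\smallskip
\noindent 2020 {\sl Mathematics Subject Classification.} Primary 81P45, 81P50; Secondary 47A63, 81P94.

\noindent {\sl Key words and phrases.} Operator monotone functions, skew information, quantum Fisher information, secret key, bound entanglement.
\end{abstract}

\section{Introduction}

The skew information
\[
I_\rho(H)=-\frac12\Tr\big([\rho^{1/2},H]^2\big)
\]
of Wigner and Yanase \cite{WY} is convex in the state, is additive over independent systems, and reduces to the variance on pure states. These properties are shared by the metric adjusted skew informations $I^f_\rho$ of \cite{Hansen}, of which there is one for each regular operator monotone function $f$. The largest is one quarter of the quantum Fisher information that governs the estimation of $\theta$ in $e^{-i\theta H}\rho\, e^{i\theta H}$.

The three properties turn skew information into a test of entanglement \cite{Chen,PS,Hyllus,Toth}. Let $H=H_1+\cdots+H_N$, where $H_j$ acts on the system of the $j$-th party and $\|H_j\|\le1$. Then $I^f_\rho(H)$ is at most $N$ for separable states (the {\em shot-noise limit}), at most $(N-1)^2+1$ for biseparable states, and at most $N^2$ for all states (the {\em Heisenberg limit}). The purpose of this paper is to determine what kind of entanglement these tests detect.

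The known facts include the following: i) distillable states exceed the shot-noise limit after local operations and classical communication (LOCC), and ancillas or further copies sometimes suffice \cite{TVHH,Trenyi}; ii) some bound entangled states exceed it, even states with positive partial transpose (PPT) across every cut \cite{Czekaj,TV}; iii) certain PPT states approach the bipartite Heisenberg limit \cite{Pal}; iv) positive private information guarantees a non-zero locally accessible Fisher information when an auxiliary quantum channel is available \cite{WWSZ}. The last two results are the closest to ours. All four give sufficient conditions for sensitivity, and to our knowledge no characterization has been given. Entanglement, distillable key and distillable entanglement are three different properties \cite{HHHO,OpenAI,Faisal,Blakaj}, so there are several candidates.

We prove in Section \ref{main} that, when LOCC on many copies is allowed, the answer depends only on how the probe is read out:
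\begin{align*}
\text{$(N-1)^2+1$ can be exceeded}&\iff\text{a conference key is distillable},\\
\text{it can be exceeded with local readout}&\iff\text{GHZ states are distillable}.
\end{align*}
In both cases the supremum then jumps to $N^2$. For two parties the threshold is the shot-noise limit itself. The first equivalence holds for each $I^f$ separately, and here we use that the map $f\to\tilde f$ of Gibilisco, Hansen and Isola \cite{GHI} takes regular functions to non-regular ones. Both equivalences remain true for adaptive sensing protocols, and an excess $\delta$ gives a lower bound on the distillation rate that does not depend on the dimensions.

The idea is to run the sensing protocol at a small {\em imaginary} value of $\theta$, whose sign each party chooses privately. The Fisher information then controls the coherence between the two events in which all the signs agree.

\section{Operator monotone functions, skew informations and measurements}

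All Hilbert spaces are finite-dimensional, states need not be faithful, and logarithms are natural. Scalar products are linear in the second variable.

\begin{definition}
We write ${\cal F}_{op}$ for the set of operator monotone functions $f:(0,\infty)\to(0,\infty)$ with $f(1)=1$ and $f(x)=xf(x^{-1})$. Such a function is regular if its limit $f(0)$ at zero is positive, and non-regular otherwise. Its mean is $m_f(x,y)=xf(y/x)$, extended by continuity to $x,y\ge0$.
\end{definition}

The smallest and largest elements of ${\cal F}_{op}$ are $2x/(1+x)$ and $f_{\rm SLD}(x)=(1+x)/2$. If $f$ belongs to ${\cal F}_{op}$ then so does $x/f(x)$.

\begin{theorem}[\cite{GHI}]\label{bijection}
The formula
\[
\tilde f(x)=\frac12\left[(x+1)-(x-1)^2\frac{f(0)}{f(x)}\right]
\]
defines a bijection from the regular onto the non-regular elements of ${\cal F}_{op}$.
\end{theorem}

Let $\rho$ have eigenvalues $\lambda_j$, and let $H_{jl}$ be the entries of an observable $H$ in an eigenbasis. For regular $f$ the metric adjusted skew information is \cite{Hansen,GII}
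\begin{equation}\label{skew}
\begin{split}
I^f_\rho(H)&=\frac{f(0)}2\sum_{\lambda_j\ne\lambda_l}\frac{(\lambda_j-\lambda_l)^2}{m_f(\lambda_j,\lambda_l)}|H_{jl}|^2\\
&=\Tr(\rho H^2)-\sum_{j,l}m_{\tilde f}(\lambda_j,\lambda_l)|H_{jl}|^2 .
\end{split}
\end{equation}
Since $f\le f_{\rm SLD}$ and $\tilde f(x)\ge 2x/(1+x)=\tilde f_{\rm SLD}(x)$, we have
\begin{equation}\label{compare}
2f(0)\,I^{\rm SLD}_\rho(H)\le I^f_\rho(H)\le I^{\rm SLD}_\rho(H)\le\Var_\rho(H).
\end{equation}

\begin{example}
The choice $\tilde f(x)=(x^\beta+x^{1-\beta})/2$, where $0<\beta<1$, gives the Wigner-Yanase-Dyson (WYD) information
\[
I^\beta_\rho(H)=\Tr(\rho H^2)-\Tr(\rho^\beta H\rho^{1-\beta}H).
\]
\end{example}

A {\em measurement} is a finite family $M=(M_x)$ of positive operators with sum $1$. For a smooth curve of states $\sigma_\theta$ we put $q_x(\theta)=\Tr(\sigma_\theta M_x)$ and
\[
J(M)=\frac14\sum_{x:\,q_x(0)>0}\frac{q_x'(0)^2}{q_x(0)} .
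\]
This is one quarter of the classical Fisher information of the outcome.

\begin{theorem}[\cite{BC}]\label{BC}
If $\sigma_\theta=e^{-i\theta H}\rho\,e^{i\theta H}$, then $\max_M J(M)=I^{\rm SLD}_\rho(H)$.
\end{theorem}

We call $M$ {\em local} if the parties can perform it by LOCC, with the outcome known to all of them.

\section{Secret key and distillable entanglement}

Let $\rho$ be a state of $N\ge2$ parties, and let $T$ be a set of at least two of them. We denote the Pauli matrices by $X,Y,Z$, and label the eigenvectors $|s\rangle$ of $Z$ by their eigenvalues $s=\pm1$. With $\one=(1,\dots,1)$, the GHZ state is $(|\one\rangle+|{-\one}\rangle)/\sqrt2$.

\begin{definition}
$D_T(\rho)$ is the supremum of the rates at which LOCC on copies of $\rho$ produces GHZ states shared by $T$. Similarly, $K_T(\rho)$ is the supremum of the rates at which it produces a uniform random string, common to the parties in $T$ and independent of an eavesdropper who holds a purification of the copies and all the messages. Rates are in nats per copy and errors must vanish in trace norm. The parties outside $T$ are trusted and may help. The index $T$ is omitted when it contains all the parties.
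\end{definition}

One has $D_T\le K_T$, and both vanish if $\rho$ is separable across a cut that divides $T$. We shall use the following standard facts, in which $R$ stands for either $K$ or $D$.

\begin{enumerate}[(a)]
\item If LOCC turns $\rho^{\otimes n}$ into $\sigma$ on a publicly known event of probability $p$, then $R_T(\rho)\ge pR_T(\sigma)/n$.
\item If $R_{\{j,l\}}(\rho)\ge r$ for all edges $\{j,l\}$ of a spanning tree of $T$, then $R_T(\rho)\ge r/(|T|-1)$. One uses the one-time pad or teleportation.
\item Any key protocol can be run so that the eavesdropper holds a purification of the final state of the parties. The parties implement their operations by isometries and keep all by-products, and each message is copied to everybody \cite{HHHO}.
\end{enumerate}

The next statement collects the Devetak-Winter bounds \cite{DW} and the uncertainty relation with quantum memory \cite{Berta}. Here $S(\cdot|\cdot)$ is the conditional entropy, and $S(j|l)$ is that of qubit $j$ given qubit $l$.

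\begin{theorem}\label{DW}
Suppose that parties $j$ and $l$ each hold a qubit, possibly among other systems, in a state $\sigma$ with purifying system $E$. Then
\[
D_{\{j,l\}}(\sigma)\ge -S(j|l),\qquad K_{\{j,l\}}(\sigma)\ge S(Z_j|E)-S(Z_j|Z_l).
\]
For every state of two qubits and a third system $E$, both right hand sides are at least $\log2-S(X_j|X_l)-S(Z_j|Z_l)$.
\end{theorem}

Let $h$ be the binary entropy. If $\Pr(Z_j\ne Z_l)\le\varepsilon\le1/2$ and $\langle X_jX_l\rangle\ge u\ge0$, the inequalities of Fano and Pinsker give
\begin{equation}\label{rate}
\log2-S(X_j|X_l)-S(Z_j|Z_l)\ge \frac{u^2}2-h(\varepsilon).
\end{equation}

\section{Sensing schemes and a preliminary estimate}

\begin{definition}
A sensing scheme on $n$ copies of $\rho$, with active set $T$, consists of LOCC channels $\Lambda_0,\dots,\Lambda_\ell$ and observables $H^{(r)}_j$, for $j\in T$ and $1\le r\le\ell$. The observable $H_j^{(r)}$ acts on the system held by party $j$ after $\Lambda_{r-1}$, and
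\[
\sum_{r=1}^\ell\|H^{(r)}_j\|\le1\qquad j\in T.
\]
The output of the scheme is the curve
\[
\sigma_\theta=\Lambda_\ell\circ{\cal U}^{(\ell)}_\theta\circ\cdots\circ\Lambda_1\circ{\cal U}^{(1)}_\theta\circ\Lambda_0(\rho^{\otimes n}),
\]
where ${\cal U}^{(r)}_\theta$ is conjugation by $\exp(-i\theta\sum_{j\in T}H^{(r)}_j)$. The scheme is elementary if $n=\ell=1$ and both channels are the identity.
\end{definition}

Purify $\rho^{\otimes n}$, replace each $\Lambda_r$ by a Stinespring isometry, and replace the $r$-th unitary by $\exp(-i\sum_{j}z_jH_j^{(r)})$. This defines an entire function
\[
\psi:\mathbb C^T\to{\cal K}\otimes{\cal E},
\]
where $\cal K$ is the output space of the parties and $\cal E$ collects all the environments. For real $z$ the vector $\psi(z)$ has norm one, and $\psi(\theta\one)$ purifies $\sigma_\theta$. For $L\subseteq T$ we set
\[
v_L=\Big\|\sum_{j\in L}\partial_j\psi(0)\Big\|^2\le|L|^2 .
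\]
In an elementary scheme $v_L=\Tr\big(\rho\,(\sum_{j\in L}H_j)^2\big)$.

For every $s\in\{\pm1\}^T$, expansion of the exponentials shows that $\xi(z)=\psi(zs)$ satisfies the hypotheses of the next proposition with $a=|T|$. The remainder terms in the proposition stay bounded even when some outcome probabilities are very small.

\begin{proposition}\label{imaginary}
Let $\xi(z)=\sum_{k\ge0}z^k\xi_k$ take values in ${\cal K}\otimes{\cal E}$, with $\|\xi_k\|\le a^k/k!$ and $\|\xi(\theta)\|=1$ for real $\theta$. Let $M$ be a measurement on $\cal K$, and let $J=J(M)$ refer to the curve of states $\xi(\theta)$. For $0<at\le1$ put
\[
c=\sum_x\big|\langle\xi(-it),M_x\xi(it)\rangle\big|,\qquad p=\|\xi(it)\|\cdot\|\xi(-it)\|.
\]
Then $1\le c\le p$, and
\[
\log c\ge 2t^2J-12(at)^3,\qquad \log p\le2t^2\|\xi_1\|^2+(at)^4 .
\]
\end{proposition}

\begin{proof}
Write $\xi_\pm=\xi(\pm it)$ and $w=at$. The entire function $\langle\xi(\bar z),\xi(z)\rangle$ equals one on the real axis, so $\langle\xi_-,\xi_+\rangle=1$. Hence $c\ge1$, while $c\le p$ follows from the Cauchy-Schwarz inequality. Moreover
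\[
p\le\frac{\|\xi_+\|^2+\|\xi_-\|^2}2=1+2\Big\|\frac{\xi_+-\xi_-}2\Big\|^2\le1+2\big(t\|\xi_1\|+\sinh w-w\big)^2 .
\]
Since $\sinh w-w\le w^3/5$ and $t\|\xi_1\|\le w$, the bound on $\log p$ follows.

To estimate $c$ we put
\[
q_x=\langle\xi_0,M_x\xi_0\rangle,\qquad r_x=\langle\xi_1,M_x\xi_1\rangle,\qquad
b_x=\frac{t\re\langle\xi_0,M_x\xi_1\rangle}{q_x},
\]
with $b_x=0$ if $q_x=0$. Then $b_x^2q_x\le t^2r_x$ and $\sum_xb_x^2q_x=t^2J\le w^2$. Consider the Cayley transforms
\[
u_x=\frac{1-ib_x}{1+ib_x},\qquad U=\sum_x(u_x-1)M_x .
\]
As $|u_x|=1$, we have $c\ge1+\re\langle\xi_-,U\xi_+\rangle$.

We first replace $\xi_\pm$ by $\zeta_\pm=\xi_0\pm it\xi_1$. One has $\langle\zeta_-,M_x\zeta_+\rangle=q_x-t^2r_x+2ib_xq_x$, and therefore
\[
\re\langle\zeta_-,U\zeta_+\rangle=\sum_x\frac{2b_x^2\,(q_x+t^2r_x)}{1+b_x^2}\ge2\sum_xb_x^2q_x=2t^2J .
\]

Next we bound the error of this replacement. By the operator Schwarz inequality, both $U^*U$ and $UU^*$ are at most $\sum_x|u_x-1|^2M_x$. Since $|u_x-1|\le2\min\{1,|b_x|\}$, we obtain
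\[
\|U\|\le2,\qquad\|U\xi_0\|\le2w,\qquad\|U^*\xi_0\|\le2w .
\]
Furthermore $\|\xi_\pm-\zeta_\pm\|\le w^2$, $\|\xi_+-\xi_0\|\le2w$ and $\|\zeta_--\xi_0\|\le w$. Thus $\|U\xi_+\|\le6w$ and $\|U^*\zeta_-\|\le4w$, so that
\[
\big|\langle\xi_-,U\xi_+\rangle-\langle\zeta_-,U\zeta_+\rangle\big|\le w^2\|U\xi_+\|+w^2\|U^*\zeta_-\|\le10w^3 .
\]
We conclude that $c\ge1+y$, where $y=\max\{0,2t^2J-10w^3\}\le2w^2$. The inequality $\log(1+y)\ge y-y^2/2$ now gives the bound on $\log c$.
\end{proof}

\section{The correspondence between sensitivity and distillation}\label{main}

\begin{definition}
Let $G(\rho)$ be the supremum of $J(M)$ over all sensing schemes, on any number of copies of $\rho$, and all measurements. Let $G_{\rm loc}(\rho)$ be the same supremum over local measurements. For regular $f$ let
\[
G^f(\rho)=\sup I^f_{\Lambda(\rho^{\otimes n})}(H_1+\cdots+H_N),
\]
the supremum being over $n$, LOCC channels $\Lambda$, and observables $H_j$ of the $j$-th party with $\|H_j\|\le1$.
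\end{definition}

The parties can always prepare a pure product state, so these numbers are at least $N$. By (\ref{compare}), Theorem \ref{BC} and the inequality $J(M)\le v_T$, we have
\[
G^f(\rho)\le G(\rho),\qquad G_{\rm loc}(\rho)\le G(\rho)\le N^2 .
\]

\begin{theorem}\label{dichotomy}
Let $\rho$ be a state of $N\ge2$ parties and let $f\in{\cal F}_{op}$ be regular.
\begin{enumerate}[(i)]
\item If $K(\rho)>0$, then $G^f(\rho)=G(\rho)=N^2$. If $K(\rho)=0$, then $G^f(\rho)\le G(\rho)\le(N-1)^2+1$.
\item If $D(\rho)>0$, then $G_{\rm loc}(\rho)=N^2$. If $D(\rho)=0$, then $G_{\rm loc}(\rho)\le(N-1)^2+1$.
\end{enumerate}
In both statements the constant $(N-1)^2+1$ is optimal.
\end{theorem}

The upper bounds come from the following quantitative result.

\begin{theorem}\label{quantitative}
Consider a sensing scheme on $n$ copies of $\rho$ with active set $T$, where $|T|\ge2$. Let $0<\delta\le1$, and suppose that a measurement $M$ satisfies
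\begin{equation}\label{excess}
J(M)\ge v_L+v_{T\setminus L}+\delta\qquad\text{whenever }\ \emptyset\ne L\subsetneq T .
\end{equation}
Then
\[
K_T(\rho)\ge\frac1n\exp(-C\delta^{-4}),
\]
where $C$ depends only on $|T|$. If $M$ is local, the same bound holds for $D_T(\rho)$.
\end{theorem}

\begin{proof}
Put $a=|T|$, $t=\delta/(13a^3)$ and $\eta=2t^2\delta$. For $s\in\{\pm1\}^T$ set
\[
\psi_s=\psi(its),\qquad p_s=\|\psi_s\|\cdot\|\psi_{-s}\|,\qquad c=\sum_x|\langle\psi_{-\one},M_x\psi_\one\rangle| .
\]
Let $s\ne\pm\one$ and $L=\{j:s_j=1\}$. The parallelogram law gives
\[
\Big\|\sum_j\partial_j\psi(0)\Big\|^2+\Big\|\sum_js_j\partial_j\psi(0)\Big\|^2=2v_L+2v_{T\setminus L}.
\]
Therefore Proposition \ref{imaginary} and (\ref{excess}) imply
\begin{equation}\label{gap}
\log\frac{c^2}{p_\one\,p_s}\ge4t^2\delta-26(at)^3=\eta\qquad s\ne\pm\one .
\end{equation}
The proposition also gives $1\le c\le p_\one\le e$.

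\smallskip
{\em Step 1: an imaginary parameter.} Each party $j\in T$ prepares an extra qubit in the state $(|1\rangle+|{-1}\rangle)/\sqrt2$. The parties run the scheme, and the channels $\Lambda_r$ leave the extra qubits alone. In place of its $r$-th unitary, party $j$ applies the contraction
\[
\exp\big(tZ_j\otimes H_j^{(r)}-t\|H_j^{(r)}\|\big)
\]
as one outcome of a local instrument, and announces whether this outcome occurred. If all these outcomes occur, the unnormalized state is purified by
\[
\kappa\sum_s|s\rangle\otimes\psi_s,\qquad\text{where}\quad\kappa\ge2^{-a/2}e^{-at}\ge e^{-a}.
\]

\smallskip
{\em Step 2: repetition.} Let $k$ be even and perform Step 1 independently $k$ times. Each party in $T$ then applies to its $k$ extra qubits the contraction
\[
\sum_{b=\pm1}|b\rangle\langle b,-b,\dots,b,-b| .
\]
On success the parties hold a state $\sigma$ with purification
\[
\Psi=W^{-1/2}\sum_s|s\rangle\otimes(\psi_s\otimes\psi_{-s})^{\otimes k/2},\qquad W=\sum_sp_s^k,
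\]
the purifying system being $E={\cal E}^{\otimes k}$. The total probability of success is $\kappa^{2k}W\ge e^{-2ak}$. Put
\[
y=(c/p_\one)^k\in[e^{-k},1],\qquad \mu=2^ae^{-k\eta}.
\]
By (\ref{gap}), the probability $\varepsilon$ that the signs $Z_j$ do not all agree satisfies
\begin{equation}\label{error}
\varepsilon=W^{-1}\sum_{s\ne\pm\one}p_s^k\le\mu y^2 .
\end{equation}

\smallskip
{\em Step 3: the readout.} Fix two parties $j,l\in T$. Suppose that $M$ is performed on each of the $k$ copies of $\cal K$, with outcomes $x_1,\dots,x_k$. The $(\one,-\one)$ entry of the unnormalized state of the extra qubits then has modulus
\[
\prod_{r=1}^k|\langle\psi_{-\one},M_{x_r}\psi_\one\rangle|\,/\,W .
\]
Party $j$ makes this entry non-negative by a diagonal unitary on its qubit. Summing over the outcomes, we obtain a state $\omega$ of $a$ qubits with
\begin{equation}\label{omega}
\omega_{s,s}=p_s^k/W,\qquad \omega_{\one,-\one}=c^k/W=(1-\varepsilon)y/2 .
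\end{equation}
The other parties of $T$ now measure $X$ on their qubits, and party $j$ applies $Z$ if the product of the results is $-1$. Since $p_s=p_{-s}$, we have $|\omega_{s,-s}|\le\omega_{s,s}$. The two remaining qubits therefore satisfy
\[
\langle X_jX_l\rangle=\sum_s\omega_{s,-s}\ge(1-\varepsilon)y-\varepsilon\ge(1-2\mu)y,\qquad\Pr(Z_j\ne Z_l)\le\mu y^2 .
\]

\smallskip
{\em Step 4: the rate.} We have $k\mu\le24\cdot2^a/(k^3\eta^4)$ and $\eta=2\delta^3/(169a^6)$. Hence $k\mu\le1/32$ if $k$ is the least even integer above $C_0\delta^{-4}$, for a suitable $C_0$ depending only on $a$. From $h(x)\le x\log(e/x)$ we get
\[
h(\mu y^2)\le\mu y^2(1+k\eta+2k)\le4k\mu y^2\le y^2/8 .
\]
For the two qubits of Step 3, the left hand side of (\ref{rate}) is thus at least
\[
\frac{(1-2\mu)^2y^2}2-\frac{y^2}8\ge\frac{y^2}4\ge\frac{e^{-2k}}4 .
\]

If $M$ is local, Step 3 is an LOCC operation, and Theorem \ref{DW} gives $D_{\{j,l\}}(\sigma)\ge e^{-2k}/4$.

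For general $M$ the parties may be unable to carry out Step 3. However, its operations leave the joint state of the classical variables $Z_j,Z_l$ and the system $E$ unchanged. Consequently $S(Z_j|E)-S(Z_j|Z_l)$ has the same value in $\Psi$ as after Step 3, where it is at least $e^{-2k}/4$. Theorem \ref{DW} then gives $K_{\{j,l\}}(\sigma)\ge e^{-2k}/4$.

In either case, facts (a) and (b) show that the rate for $T$ and $\rho$ is at least
\[
\frac{e^{-2(a+1)k}}{4nk(a-1)} .
\]
Since $k\le C_0\delta^{-4}+2$, the theorem follows.
\end{proof}

\begin{remark}
Step 2 is a coherent form of Maurer's advantage distillation \cite{Maurer}, for which criteria in terms of the eavesdropper's fidelity are known \cite{BA,TLR}. Step 3 is a form of privacy squeezing \cite{HHHO}, and the use of weak measurements is related to noisy preprocessing \cite{RGK}. For two parties, (\ref{gap}) is a violation of the fourth-root inequality used in \cite{Faisal,Blakaj} to exclude a key. What is added here is the passage from Fisher information to these quantities, through Step 1 and Proposition \ref{imaginary}.
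\end{remark}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
By adding zero observables we may take every party to be active. For each non-empty proper subset $L$ we then have
\[
v_L+v_{T\setminus L}\le|L|^2+(N-|L|)^2\le(N-1)^2+1 .
\]
Both upper bounds follow from Theorem \ref{quantitative}.

Suppose that $K(\rho)>0$ and let $0<\varepsilon<1$. By (c) there is an LOCC image $\sigma$ of some $\rho^{\otimes n}$, in which each party holds a key qubit, with the following property. If $\varphi$ is a purification of $\sigma$ with purifying system $E$, then the joint state of $Z_1,\dots,Z_N$ and $E$ is within $\varepsilon$, in trace norm, of a common uniform sign independent of $E$.

Take $H=Z_1+\cdots+Z_N$. Then $\Tr(\sigma H^2)\ge(1-\varepsilon)N^2$. The partial trace of $H|\varphi\rangle\langle\varphi|$ over the parties depends only on the joint state just mentioned, and vanishes for an ideal key. Its trace norm is therefore at most $N\varepsilon$. Its non-zero eigenvalues are those of $\sigma^{1/2}H\sigma^{1/2}$, so
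\[
\Tr(\sigma^{1/2}H\sigma^{1/2}H)\le N^2\varepsilon .
\]
For $0\le y\le x$, considering separately $y\le\varepsilon x$ and $y>\varepsilon x$, one finds
\[
m_{\tilde f}(x,y)\le\tilde f(\varepsilon)(x+y)+\sqrt{xy/\varepsilon}\,.
\]
Inserting this in (\ref{skew}) we obtain
\[
I^f_\sigma(H)\ge N^2\big(1-\varepsilon-2\tilde f(\varepsilon)-\sqrt\varepsilon\,\big).
\]
By Theorem \ref{bijection} the function $\tilde f$ is non-regular. Hence the right hand side tends to $N^2$ as $\varepsilon\to0$, and $G^f(\rho)=G(\rho)=N^2$.

Suppose that $D(\rho)>0$. The parties can then prepare an $N$-qubit state $\sigma$ within $\varepsilon$ of the GHZ state. Use the same $H$, and let $M$ be the local measurement of $P=Y\otimes X\otimes\cdots\otimes X$. On the GHZ state $|\langle[H,P]\rangle|=2N$, and $\|[H,P]\|\le2N$. As $P$ takes the values $\pm1$,
\[
J(M)\ge\tfrac14\big|\Tr(\sigma[H,P])\big|^2\ge(1-\varepsilon)^2N^2 .
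\]
Thus $G_{\rm loc}(\rho)=N^2$.

Finally, take a GHZ state of $N-1$ parties and give the last party the state $(|1\rangle+|{-1}\rangle)/\sqrt2$. Then $K=D=0$. The state is pure, so $I^f(H)=\Var(H)=(N-1)^2+1$. Measuring $P$ separately on the two factors gives the same value for $J(M)$. This proves optimality.
\end{proof}

\section{Some consequences}

\subsection{Bound entanglement in metrology}

For two parties, Theorem \ref{dichotomy} determines the three suprema:
\[
G^f(\rho)=G(\rho)=\begin{cases}4,&K(\rho)>0,\\2,&K(\rho)=0,\end{cases}
\qquad\quad
G_{\rm loc}(\rho)=\begin{cases}4,&D(\rho)>0,\\2,&D(\rho)=0.\end{cases}
\]
The variance form of the test \cite{GPS} is also covered. In what follows $A$ and $B$ are observables of the first and of the second party.

\begin{corollary}\label{variance}
If $I^f_\rho(A+B)>\Var_\rho(A)+\Var_\rho(B)$ for some regular $f$, then $K(\rho)>0$.
\end{corollary}

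\begin{proof}
Subtract the expectations from $A$ and $B$, and rescale both by a common factor so that their norms are at most one. By (\ref{compare}) and Theorem \ref{BC}, the elementary scheme satisfies (\ref{excess}) for some $M$ and $\delta$.
\end{proof}

Thus every bipartite state that is metrologically useful in the sense of \cite{TV,TVHH} has distillable key. However small its advantage, LOCC turns copies of it into states approaching the Heisenberg limit. If the initial state is PPT then so are these, which carries out for every useful PPT state a distillation of the kind discussed in \cite{Pal}.

On the other hand, no bipartite bound entangled state exceeds the shot-noise limit with local readout, whether or not it is PPT. The entangled states without key found in \cite{OpenAI,Faisal,Blakaj} do not exceed it with any readout.

\subsection{WYD information and secret key across a cut}

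Between $N$ and $(N-1)^2+1$ one cannot expect a key for all the parties, but one may ask for a key between two groups. For this we need a sharper test, in which $\Var_\rho(A-B)$ replaces the sum of the variances, cf.~\cite{ZF}.

Dividing $x$ by the Wigner-Yanase function $(1+\sqrt x)^2/4$ gives a non-regular element of ${\cal F}_{op}$. By Theorem \ref{bijection} it is $\tilde f_*$ for a unique regular $f_*$, and a direct computation gives
\[
\tilde f_*(x)=\frac{4x}{(1+\sqrt x)^2},\qquad f_*(x)=\frac38\cdot\frac{(1+\sqrt x)^4}{1+4\sqrt x+x}.
\]
Since $\tilde f_*(x)\le\sqrt x\le(x^\beta+x^{1-\beta})/2$, formulas (\ref{skew}) and (\ref{compare}) show that
\begin{equation}\label{star}
I^{f_*}_\rho\ge I^\beta_\rho\quad(0<\beta<1),\qquad I^{f_*}_\rho\ge\tfrac34\,I^{\rm SLD}_\rho .
\end{equation}

\begin{proposition}\label{sharp}
Let $\rho$ be a bipartite state and $H=A+B$.
\begin{enumerate}[(i)]
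\item If $J(M)>\Var_\rho(A-B)$ for a local measurement $M$ on $e^{-i\theta H}\rho\,e^{i\theta H}$, then $D(\rho)>0$.
\item If $I^{f_*}_\rho(H)>\Var_\rho(A-B)$, then $K(\rho)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Center and rescale $A$ and $B$ as before. We apply the construction in the proof of Theorem \ref{quantitative} to the elementary scheme, with $t>0$ to be chosen. Write $p=p_{(1,1)}$ and $p'=p_{(1,-1)}$. By Proposition \ref{imaginary},
\[
\log p'\le2t^2\Var_\rho(A-B)+O(t^4).
\]

(i) The same proposition gives $c>p'$ for small $t$. Take $k=2$. By (\ref{omega}), the partial transpose of the two-qubit state $\omega$ has the principal minor $(p'^4-c^4)/W^2<0$. Every entangled state of two qubits is distillable \cite{HHH}, so $D(\rho)>0$ by (a).

(ii) Choose $\cal E$ to be a copy of the support of $\rho$. Up to transposition, the marginals of $\psi_{\pm\one}$ on $\cal E$ are
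\[
\tau_\pm=\rho^{1/2}e^{\pm2tH}\rho^{1/2}.
\]
The square root is smooth near the invertible operator $\rho|_{\cal E}$. In an eigenbasis of $\rho$, the entries of $\tau_+^{1/2}-\tau_-^{1/2}$ are therefore
\[
4t\,\frac{\sqrt{\lambda_j\lambda_l}}{\sqrt{\lambda_j}+\sqrt{\lambda_l}}\,H_{jl}+O(t^2).
\]
Using (\ref{skew}) and $m_{\tilde f_*}(x,0)=0$, we get
\begin{align*}
\alpha:=\Tr\big(\tau_+^{1/2}\tau_-^{1/2}\big)&=\Tr(\rho\cosh2tH)-\tfrac12\Tr\big((\tau_+^{1/2}-\tau_-^{1/2})^2\big)\\
&=1+2t^2I^{f_*}_\rho(H)+O(t^3).
\end{align*}
Fix $t$ so small that $\alpha>p'$. Note that $\alpha\le p$ by the Cauchy-Schwarz inequality.

The rest is the Chernoff argument for advantage distillation, cf.~\cite{SLT}. In the state $\Psi$ of Step 2 the two signs differ with probability $\varepsilon\le(p'/p)^k$. When they agree, their common value is uniform and $E$ is in the corresponding state $(\tau_\pm\otimes\tau_\mp/p^2)^{\otimes k/2}$. Let $P_k$ be the least probability of error in distinguishing these two states.

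For $m$ copies of two states $\omega_0,\omega_1$, the $m$-th root of the least error probability has lower limit at least $\inf_{0\le\beta\le1}\Tr(\omega_0^\beta\omega_1^{1-\beta})$ \cite{NS}. In our case this function of $\beta$ is convex and symmetric about $1/2$, so its minimum is $\alpha^2/p^2$. Hence
\[
\liminf_k P_k^{1/k}\ge\frac\alpha p>\frac{p'}p\ge\limsup_k h(\varepsilon)^{1/k}.
\]
The entropy $S(Z_1|E)$ is at least minus the logarithm of the optimal probability of guessing $Z_1$ from $E$ \cite{Tomamichel}, and so it is at least $(1-\varepsilon)P_k$. For large $k$ this exceeds $h(\varepsilon)\ge S(Z_1|Z_2)$. Theorem \ref{DW} and (a) now give $K(\rho)>0$.
\end{proof}

\begin{corollary}\label{cut}
Let $\rho$ be a state of $N$ parties, and let $H=H_1+\cdots+H_N$ with $\|H_j\|\le1$.
\begin{enumerate}[(i)]
\item If $J(M)>N$ for a local measurement $M$ on $e^{-i\theta H}\rho\,e^{i\theta H}$, then $\rho$ has distillable entanglement across some cut.
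\item If $I^\beta_\rho(H)>N$ for some $\beta\in(0,1)$, or if $I^{\rm SLD}_\rho(H)>4N/3$, then $\rho$ has distillable key across some cut.
\end{enumerate}
\end{corollary}

\begin{proof}
The average of $\Var_\rho(\sum_js_jH_j)$ over $s\in\{\pm1\}^N$ is $\sum_j\Var_\rho(H_j)\le N$. Choose $s$ for which this variance is at most $N$. Then $s\ne\pm\one$, because each of the hypotheses implies $\Var_\rho(H)>N$. Now apply Proposition \ref{sharp} and (\ref{star}) with $A=\sum_{s_j=1}H_j$ and $B=H-A$.
\end{proof}

Part (i) applies to every spin-squeezed state of $N$ qubits, since for such a state the measurement of a collective spin component has $J(M)>N$ \cite{PS}. Part (ii) applies to every state detected by Chen's inequality \cite{Chen}. We do not know whether the factor $4/3$ can be removed when $N\ge3$; for $N=2$ it can, by Corollary \ref{variance}.

\subsection{Heisenberg scaling}

\begin{proposition}\label{macro}
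Suppose that an elementary scheme and a measurement $M$ satisfy $J(M)=\gamma N^2$, where $(2\gamma-1)N>1$. Then there is a set $T$ of at least $(2\gamma-1)N$ parties with $K_T(\rho)>0$. If $M$ is local, there is such a set with $D_T(\rho)>0$.
\end{proposition}

\begin{proof}
Let $R=D$ if $M$ is local and $R=K$ otherwise. Join $j$ and $l$ by an edge when $R_{\{j,l\}}(\rho)>0$, and let $T$ be a largest connected component. By (b) it suffices to bound $|T|$ from below.

For the observable $\sum_jw_jH_j$, the value of $J(M)$ is a positive semidefinite quadratic form $\sum_{j,l}J_{jl}w_jw_l$, with $|J_{jl}|\le1$. Put $d_j=(1-J_{jj})^{1/2}$. If $j\ne l$ are not joined, Theorem \ref{quantitative} with active set $\{j,l\}$ gives
\[
J_{jj}w_j^2+2J_{jl}w_jw_l+J_{ll}w_l^2\le w_j^2+w_l^2\qquad 0\le w_j,w_l\le1,
\]
and hence $J_{jl}\le d_jd_l$. At most $N|T|$ ordered pairs lie in a common component. Therefore
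\[
\gamma N^2\le N|T|+\Big(\sum_jd_j\Big)^2\le N|T|+N^2-N\sum_jJ_{jj}\le N|T|+N^2-\gamma N^2,
\]
where the last step uses the positivity of $(J_{jl})$. Thus $|T|\ge(2\gamma-1)N$.
\end{proof}

Some lower bound on $\gamma$ is necessary, as the following variant of the examples in \cite{Czekaj} shows.

\begin{example}
Start from the GHZ state, reverse its relative phase with probability $1/3$, and flip each qubit independently with probability $1/4$. Conditionally on the flips of all qubits but one, the state across the corresponding cut is a Bell-diagonal two-qubit state with weights $\frac12,\frac14,\frac16,\frac1{12}$, which is separable. Hence $K_T=0$ for every $T$.

For $H=\sum_jZ_j$, the expectation of $X^{\otimes N}$ at the parameter $\theta$ is
\[
\tfrac13\re\big(\cos2\theta+\tfrac i2\sin2\theta\big)^N .
\]
With $\theta=u/N$ this converges to $\frac13\cos u$, together with its derivative in $u$. After the local rotation by $\theta=\pi/(2N)$, the local measurement of $X^{\otimes N}$ therefore has $J(M)\ge(1/36-o(1))N^2$.
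\end{example}

\end{document}
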